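\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\T{{\mathbb T}}\def\R{{\mathbb R}}\def\E{{\mathbb E}}
\def\P{{\mathbb P}}\def\W{{\mathbb W}}
\def\cC{{\mathcal C}}\def\cL{{\mathcal L}}
\def\hh{{\sf h}}\def\ex{{\bf e}}\def\tr{{\rm tr}\,}
\def\la{\langle}\def\ra{\rangle}
\def\pf{\noindent{\bf Proof.} }\def\qed{\hfill$\square$\medskip}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}

\begin{document}
\title{The lifetime of a soliton of the Korteweg-de Vries equation
in space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Korteweg-de Vries equation on a circle of large length $L$,
started from a soliton of velocity $c_0$ and driven by an additive space-time
white noise of amplitude $\epsilon$. We prove that the soliton has the sharp
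lifetime $t_*=3c_0^{3/2}/(\epsilon^2\log L)$. Before $t_*$, a wave with the
initial shape and velocity can be located in the solution. After $t_*$, the law
of the solution modulo translations has bounded relative entropy with respect to
that of the solution started from rest. We also find the exact asymptotics of
the exit time of the velocity, and a persistence estimate which does not depend
on the volume. The mass and the Hamiltonian are infinite. Our Lyapunov functional
is a relative entropy built from the heat trace of the Lax operator.
\end{abstract}

\section{Introduction}

Long waves of small amplitude on shallow water are described by the
Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u+\partial_x(u^2)=0.
\end{equation}
Its solitons are the waves $\varphi_c(x-ct)$, where
$\varphi_c(x)=\frac{3c}2\cosh^{-2}(\sqrt c\,x/2)$. Their mass is
$\frac12\int\varphi_c^2=3c^{3/2}$. Benjamin \cite{Be} proved their stability,
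using a combination of the mass and the Hamiltonian as a Lyapunov functional.
The equation also conserves the spectrum of the Lax operator
$\cL_u=-\partial_x^2-u/3$. If $\lambda_1(u)$ is the lowest eigenvalue, then
$$\cC(u)=-4\lambda_1(u)$$
satisfies $\cC(\varphi_c)=c$. It is the velocity of the fastest soliton
contained in $u$.

A random pressure on the surface leads to the equation
\begin{equation}\label{spde}
du+\left(\partial_x^3u+\partial_x(u^2)\right)dt=\epsilon\,dW.
\end{equation}
When $W$ takes its values in $H^1(\R)$, de Bouard and Debussche \cite{dBD} showed
that the solution stays near a modulated soliton for times small compared to
$\epsilon^{-2}$. De Bouard and Gautier \cite{dBG} obtained exponential upper and
lower bounds of matching order for the exit probability. They point out that
physicists often take the space-time white noise, which is beyond their method.
Numerical simulations can be found in \cite{DP}. The recent results of Westdorp
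and Hupkes \cite{WH} and of Holmer and Zhang \cite{HZ} concern multiplicative
noises, for which the solution stays in the energy space. The functional $\cC$
is used as a velocity in \cite{HZ}, and scattering data are used in \cite{Ga}.

We know of no stability result for the space-time white noise. In that case the
mass and the Hamiltonian are infinite at every positive time. Moreover, the
noise creates solitons of its own, and on the whole line one expects solitons
of all sizes to appear at once. The volume must therefore enter the answer.
We work on $\T=\R/L\mathbb Z$ with $L$ large, and $W$ is a cylindrical Wiener
process on $L^2(\T)$. On the circle, local solutions were constructed by Oh
\cite{Oh}, and global solutions for white noise initial data by Oh, Quastel and
Sosoe \cite{OQS}.

We call {\it solution} any limit in law, as $\Delta\to0$, of the splitting scheme
$u^\Delta$. This process follows $du=\epsilon\,dW$ between the times $n\Delta$.
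At each time $n\Delta$, $n\ge1$, it jumps to its image under the flow of
\eqref{kdv} at time $\Delta$. Proposition \ref{exist} shows that limits exist
and solve a martingale formulation of \eqref{spde}. Our results hold for every
such limit.

Fix $c_0>0$. We write $\varphi$ for $\varphi_{c_0}$ restricted to $[-L/2,L/2]$
and viewed on $\T$, and we set $\varphi^z=\varphi(\cdot-z)$. The initial datum is
$\varphi$. Let $\nu_t$ be the law of $u(t)$ and $\bar\nu_t$ its average over
translations. Let $\mu_s$ be the white noise of variance $s$ on $\T$. The
solution started from $0$ has law $\mu_{\epsilon^2t}$ at time $t$. We write
$H(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ for the relative entropy, and
$$m_0=3c_0^{3/2},\qquad b=18\sqrt{c_0},\qquad s=\epsilon^2t,\qquad
t_*=\frac{m_0}{\epsilon^2\log L}.$$

\begin{thrm}\label{t1}
Let $L\to\infty$, let $\epsilon=\epsilon(L)>0$ be arbitrary, and let
$t=\theta t_*$ with $\theta>0$ fixed.
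\begin{itemize}
\item[(i)] Let $\theta<1$, and let $x(t)$ maximize
$z\mapsto\la u(t),\varphi^z\ra$. Then for every $A>0$,
$$u(t,\cdot+x(t))\to\varphi_{c_0}\quad\mbox{in probability in }H^{-1}(-A,A).$$
The total variation distance between $\bar\nu_t$ and $\mu_s$ tends to $1$, and
$H(\bar\nu_t|\mu_s)\sim(\theta^{-1}-1)\log L$.
\item[(ii)] Let $\theta>1$. Then $H(\bar\nu_t|\mu_s)$ stays bounded. For
$\theta\ge2$ it is at most $C(c_0)/\theta$.
\item[(iii)] If $\epsilon^{4/3}L\log L\to0$, then (i) and (ii) also hold with
$\nu_t$ in place of $\bar\nu_t$.
\end{itemize}
\end{thrm}

By (ii), an event whose probability tends to one under $\mu_s$ also has
probability tending to one under $\bar\nu_t$. So after $t_*$, no translation
invariant observation of $u(t)$ can tell with vanishing error whether there was
a soliton initially. In case (iii) no observation at all can do so. For
$L=\epsilon^{-\gamma}$ the lifetime is shorter than $\epsilon^{-2}$ by a
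logarithm. The next result shows why: at $t_*$, the solitons created by the
noise become as fast as the initial one.

\begin{thrm}\label{t2}
In the same limit, $\cC(u(\theta t_*))\to c_0\max(1,\theta^{2/3})$ in
probability, uniformly for $\theta$ in bounded sets. Hence, for $\alpha>0$, the
exit time $\tau_\alpha=\inf\{t:|\cC(u(t))-c_0|\ge\alpha\}$ satisfies
$$\epsilon^2\tau_\alpha\log L\to3(c_0+\alpha)^{3/2}\quad\mbox{in probability.}$$
\end{thrm}

Both theorems follow from a stability estimate for the law of the solution. Set
$$Z_\beta(u)=\tr e^{-\beta\cL_u},\qquad
\rho_s=\frac{Z_{b/s}}{\E_{\mu_s}Z_{b/s}}\,\mu_s.$$
The measure $\rho_s$ is invariant under \eqref{kdv}. We shall see that it is the
law of a white noise plus an independent random profile, which is close to a
translate of $\varphi$.

\begin{thrm}\label{t3}
There are $s_1>0$ and $C$, depending only on $c_0$, such that for all
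$\epsilon$, $L$ and $t$ with $L^{-1/4}\le s=\epsilon^2t\le s_1$,
$$H(\bar\nu_t|\rho_s)\le C.$$
\end{thrm}

This bound holds on the full time scale $\epsilon^{-2}$. For comparison,
$\varphi+\epsilon W(t)$ has relative entropy about $m_0/s$ with respect to
$\mu_s$. Our last result is a persistence estimate which is uniform as
$L\to\infty$.

\begin{thrm}\label{t4}
For $\alpha,A>0$ there is $C=C(c_0,\alpha,A)$ such that, for every $\theta>0$
and $t=\theta/(\epsilon^2\log(1/\epsilon))$,
$$\limsup_{\epsilon\to0}\sup_{L\ge\epsilon^{-3}}
\P\Big(\inf_{|z|\le\epsilon^{-3}}
\|u(t,\cdot+z)-\varphi\|_{H^{-1}(-A,A)}>\alpha\Big)\le C\theta.$$
\end{thrm}

In our proof the relative entropy replaces the mass, and $\log Z_\beta$ replaces
the Hamiltonian. Comparing a law with an explicit family of invariant measures
is the idea of Yau's method \cite{Ya}. The main point here is that $Z_\beta$ is
both conserved and a mixture of exponentials of linear functionals. Because of
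this, the It\^o correction of $\log Z_\beta$ is compensated by the dissipation of
entropy, and no spectral gap or modulation equation is needed. The path measure
of Section \ref{s3} is a one-dimensional polaron, see \cite{Ma}; its link with
the excursion area appears in \cite{CSY}. The lowest eigenvalue for a pure white
noise potential was studied in \cite{Mc}. The Galilean argument for (iii) goes
back to \cite{Wa}.

Several questions remain. We do not prove that the limit of the scheme is
unique, nor do we identify it with the local solution of \cite{Oh}. The
statements on the shape of the wave concern a given time; only the velocity is
controlled along the whole path. After $t_*$, Pinsker's inequality bounds the
total variation distance by $C(t_*/t)^{1/2}$, and we do not know whether it
tends to zero for each $\theta>1$. Finally, Theorem \ref{t4} does not give the
sharp constant in infinite volume.

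\section{Solutions and their relative entropy}

Unless otherwise stated, constants $C$ depend only on $c_0$, $s_1$ is small and
$L$ is large. We write $\|\cdot\|$ for the $L^2$ norm and $d$ for the distance
on $\T$.

Equation \eqref{kdv} defines a continuous flow $\Psi_t$ on $H^{-1}(\T)$. It
commutes with translations and preserves the mean and the spectrum of $\cL_u$
\cite{KT}. It also preserves every $\mu_s$ (see \cite{QV,KMV}; all $L$ and $s$
follow by scaling). Along smooth solutions, an orthonormal basis of
eigenfunctions evolves by $\partial_t\psi=(4\lambda-\frac23u)\psi'+\frac13u'\psi$.
Eliminating $u$ with the eigenvalue equation gives, for smooth $w$,
\begin{equation}\label{flux}
\frac d{dt}\int w\psi^2=\int w'''\psi^2-6\int w'(\psi'^2+\lambda\psi^2).
\end{equation}
Let $\psi_u>0$ be the normalized ground state and $F_w(u)=\int w\psi_u^2$. Let
$\dot F_w$ be the right hand side of \eqref{flux} for $\psi_u$, and let
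$\dot\cC=0$. The functionals $\cC$ and $F_w$ determine $u$, because
$u=-3(\lambda_1+\psi_u''/\psi_u)$. They play the role that the Green's function
has in the definition of solutions in \cite{KMV}.

\begin{prpstn}\label{exist}
Fix $L$ and $\epsilon$. As $\Delta\to0$, the laws of $u^\Delta$ are tight in the
Skorokhod space of $H^{-1}$-valued paths. Every limit $u$ is continuous. For $F$
in the linear span of $\cC$ and the $F_w$, the process
$$F(u(t))-\int_0^t\Big(\dot F+\frac{\epsilon^2}2\tr D^2F\Big)(u(t'))\,dt'$$
is a local martingale with bracket $\epsilon^2\int_0^t\|\nabla F(u(t'))\|^2dt'$.
\end{prpstn}

\pf Here constants may depend on $L$, $\epsilon$ and a time horizon $T$. For large
$\kappa$ set
$$T_\kappa(u)=\tfrac13(\kappa^2-\partial_x^2)^{-1/2}u\,(\kappa^2-\partial_x^2)^{-1/2},
\qquad n_\kappa(u)=\la u,(\kappa^2-\partial_x^2)^{-1}u\ra.$$
By \cite{KVZ}, $\|T_\kappa\|_{HS}^2\asymp n_\kappa/\kappa$. As long as this is
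small, $\alpha_\kappa=-\log\det_2(1-T_\kappa)$ is comparable to it and is
conserved by $\Psi$. In that region
$$D^2\alpha_\kappa[f,f]=\tr\big((1-T_\kappa)^{-1}T_\kappa(f)\big)^2
\le4\|T_\kappa(f)\|_{HS}^2,$$
so $\tr D^2\alpha_\kappa\le C\kappa^{-2}$. Also
$\alpha_\kappa(\varphi)\le C\kappa^{-3}$. The It\^o formula, stopped when
$\alpha_\kappa$ reaches $\kappa^{-3/2}/C$, gives
$$\P\Big(\sup_{t\le T}n_\kappa(u^\Delta(t))>\kappa^{-1/2}\Big)\le C\kappa^{-1/2}.$$
We sum over dyadic $\kappa\ge\kappa_0$. With probability close to one, uniformly
in $\Delta$, the path then stays in a fixed compact subset of $H^{-1}$.

The ground state is simple, so $F$ is smooth on $H^{-1}$ and $\dot F$ is
continuous. Thus $F(\Psi_\Delta u)-F(u)=\Delta\dot F(u)+o(\Delta)$, uniformly on
compact sets. Until the path leaves the compact set, $F(u^\Delta)$ is a
semimartingale with bounded coefficients and jumps of size $O(\Delta)$. The
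functionals $F$ separate points, so the criterion of \cite{Ja} gives tightness.
Continuity of the limits follows, and the It\^o formula passes to the limit. \qed

We use the standard inequalities
\begin{equation}\label{ent}
\E_\nu X\le H(\nu|\mu)+\log\E_\mu e^X,\qquad
\nu(\mathcal A)\le\frac{H(\nu|\mu)+\log2}{\log(1/\mu(\mathcal A))}.
\end{equation}
Gross's logarithmic Sobolev inequality \cite{Gr} gives the decay of entropy
along the Ornstein--Uhlenbeck semigroup. After rescaling, it reads
\begin{equation}\label{lsi}
(s+\delta)H(\nu*\mu_\delta|\mu_{s+\delta})\le sH(\nu|\mu_s).
\end{equation}
The flow $\Psi$ does not change $H(\cdot|\mu_s)$. Hence, for the scheme,
$sH(\nu_t|\mu_s)$ and $sH(\bar\nu_t|\mu_s)$ are nonincreasing in time. The
Cameron--Martin formula for the first step then gives
\begin{equation}\label{apriori}
sH(\bar\nu_t|\mu_s)\le sH(\nu_t|\mu_s)\le m_0.
\end{equation}
All upper bounds on entropies are proved for the scheme, uniformly in $\Delta$.
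They pass to the limit by lower semicontinuity.

We need two more elementary facts. First, $\chi=(3\varphi_{c_0}/b)^{1/2}$
satisfies $\|\chi\|=1$ and $b\|\chi'\|^2=m_0/2$ on the line. Using its
restriction as a test function, we get
\begin{equation}\label{test}
\tfrac b4\,\cC(u)\ge\la u,\varphi^z\ra-m_0/2
\end{equation}
whenever the right hand side is nonnegative. Note that $bc_0/4=3m_0/2$.

Second, set $V_u(x)=1+\sup_{|y-x|\le1}|\int_x^yu|^2$. We have $u=u_1-U'$, where
$u_1(x)=\int_x^{x+1}u$ and $U(x)=\int_0^1\int_x^{x+v}u\,dy\,dv$. An integration
by parts gives the first bound below, and Fernique's theorem gives the second,
for any interval $I$ of length one:
\begin{equation}\label{form}
|\la u,f^2\ra|\le\|f'\|^2+2\int V_uf^2,\qquad
\E_{\mu_s}\exp\Big(\sup_I\frac{V_u-1}{C_1s}\Big)\le2.
\end{equation}

\section{White noise tilted by the heat trace}\label{s3}

Let $K^u_\beta(x,y)$ be the kernel of $e^{-\beta\cL_u}$. Let $\W$ be the measure
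on Brownian loops in $\T$, with generator $\partial_x^2$ and duration $\beta$,
whose total mass is $Z_\beta(0)$. We parametrize a loop $\omega$ by $v\in[0,1]$.
We denote by $\ell$ its occupation density, so that $\int\ell=1$, and by $D$ the
diameter of a lift of $\omega$ to $\R$. The Feynman--Kac formula is
\begin{equation}\label{fk}
\int f(x)K_\beta^u(x,x)\,dx=\int f(\omega_0)\,e^{\beta\la u,\ell\ra/3}\,d\W.
\end{equation}
It extends from smooth $u$ to $\mu_s$-almost every $u$ by Fourier truncation and
Lemma \ref{crude}; see also \cite{GL}. By H\"older's inequality and continuity,
the logarithm of the left hand side is convex in $u\in H^{-1}$ when $f\ge0$, and
so is $\log K^u_\beta(x,x)$. By the spectral theorem, $\log K^u_\beta(x,x)$ is
also convex in $\beta$.

\begin{lmm}\label{crude}
For $1\le\beta\le L^2$ and $q,r\ge0$,
$$\int_{D\ge r}e^{q\beta\|\ell\|^2}d\W
\le L\exp\Big(C(1+q^2)\beta-\frac{r^2}{C\beta}\Big).$$
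The same bound holds, per unit length, for loops in $\R$.
\end{lmm}

\pf The mass of $\W$ is at most $CL$. After normalization, the law of each half
of the loop is at most $C$ times that of a Brownian motion. By the convexity of
$\|\cdot\|^2$, H\"older's inequality and the Gaussian tail of the diameter, it
suffices to prove $\E e^{q\beta\|\ell\|^2}\le e^{C(1+q^2)\beta}$ for Brownian
motion.

Cut the path into $\lceil C(1+q^2)\beta\rceil$ equal pieces. By convexity,
independence and scaling, we only need $\E e^{\|l\|^2/C}\le2$, where $l$ is the
occupation density of a Brownian motion run for unit time on a circle of length
at least one. Now $\|l\|^2\le2\int_0^1\Lambda_v\,dv$, where $\Lambda_v$ is the
local time gained during $[v,v+1]$ at the point occupied at time $v$. Jensen's
inequality and Khasminskii's lemma conclude the proof. \qed

From now on in this section, $s\le s_1$, $L\ge s^{-2}$, $\beta=b/s$, $Z=Z_\beta$
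and $g=b\ell/3$. We define a probability measure on pairs $(u,\omega)$ by
$$d\hat\rho=(\E_{\mu_s}Z)^{-1}e^{\la u,g\ra/s}\,d\mu_s\,d\W.$$
By \eqref{fk}, its first marginal is $\rho_s$. By the Cameron--Martin formula,
$\omega$ has the law $\Pi$ proportional to $e^{\|g\|^2/2s}\,\W$, and $u-g$ is
independent of $\omega$ with law $\mu_s$. We measure the spread of the loop by
$$R=\min_z\int\log(1+d(x,z))\,\ell(x)\,dx\le\log(1+D).$$

\begin{prpstn}\label{static}
(a) For $1\le p\le2$,
$$\int e^{p\|g\|^2/2s}d\W\asymp Ls^{-1/2}e^{p^2m_0/2s}.$$
For $r\ge s^{-3/2}$, the loops with $D>r$ contribute at most $Le^{-sr^2/C}$. The
case $p=1$ gives $\E_{\mu_s}Z$.

(b) There is $C_0$ such that $\Pi(R>C_0)\le e^{-1/(C\sqrt s)}$.

(c) Let $\alpha>0$. With $\Pi$-probability at least
$1-C_\alpha e^{-1/(C_\alpha s)}$, there is $z$ such that
$d(z,\omega_0)\le s^{-3/2}$ and $\|g-\varphi^z\|\le\alpha$.
\end{prpstn}

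\pf The bound for $D>r$ follows from Lemma \ref{crude}. Loops with
$D\le s^{-3/2}$ do not feel the periodicity. We may therefore work on $\R$, up
to errors $e^{-1/(Cs^2)}$. There the loop is $\sqrt{2\beta}$ times a standard
Brownian bridge, and $\W$ has mass $(4\pi\beta)^{-1/2}$ per unit length.

We use the theorems of Vervaat \cite{Ve} and Jeulin \cite{Je,BY} in the following
form. The occupation density of a standard bridge, composed with its quantile
function, has the law of $2\ex$, where $\ex$ is the normalized Brownian
excursion. So if $X$ is the quantile function of $\ell$ and
$a=(2c_0\beta)^{1/2}=(12m_0/s)^{1/2}$, then
\begin{equation}\label{jeulin}
\frac1{X'(v)}=\ell(X(v))=\frac{2\sqrt{c_0}}a\,\ex(v),\qquad
\frac{\|g\|^2}{2s}=a\int_0^1\ex.
\end{equation}
By \cite[Theorem 1.1]{JL}, the density of $\int\ex$ is equivalent to
$72\sqrt{6/\pi}\,x^2e^{-6x^2}$ as $x\to\infty$. Laplace's method gives
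\begin{equation}\label{mgf}
\E e^{a\int\ex}\sim\tfrac12a^2e^{a^2/24}\qquad(a\to\infty).
\end{equation}
Applied with $pa$ in place of $a$, this proves (a).

Under $\Pi$, the law of $\ex$ is tilted by $e^{a\int\ex}$. Let $B$ be a standard
bridge and $P(v)=\frac a2v(1-v)$. The excursion is the limit, as $\eta\to0$, of
$\eta+B$ conditioned to be positive. By the Cameron--Martin formula, the tilted
excursion is the limit of $\eta+P+B$ conditioned to be positive. Gaussian
variables with nonnegative covariances are positively associated \cite{Pi}.
Hence an open decreasing event is no more likely for the tilted excursion than
for $P+B$.

By time inversion, the probability that $B<-P/2$ somewhere on $[1/a,1-1/a]$ is at
most $Ce^{-a/C}$. Outside an event of this probability, we thus have
$\ex\ge P/2$ on that interval. Then \eqref{jeulin} gives
$|X(v)-X(\frac12)|\le C|\log\frac v{1-v}|$ there. If also $D\le s^{-3/2}$, we get
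$$R\le\int_0^1\log\big(1+|X(v)-X(\tfrac12)|\big)dv
\le C+\tfrac2a\log(1+D)\le C_0.$$
This proves (b).

For (c), fix $\eta>0$. Outside an event of probability $C_\eta e^{-a^2/C_\eta}$,
$$\ex\ge P-\eta a\quad\mbox{on }[0,1],\qquad\int\ex\le\int P+\eta a.$$
The first bound follows from the comparison with $P+B$. The second follows from
\eqref{mgf} and Chernoff's inequality. Consider any sequence of paths satisfying
these bounds with $\eta\to0$. Then $\ex/a\to v(1-v)/2$ in $L^1(0,1)$, and the
reciprocals converge in $L^1_{loc}(0,1)$. So $X-X(\frac12)$ tends to
$c_0^{-1/2}\log\frac v{1-v}$, which is the quantile function of
$3\varphi_{c_0}/b$. Therefore $g(\cdot+X(\frac12))\to\varphi_{c_0}$ weakly. By
\eqref{jeulin}, $\|g\|^2\to2m_0=\|\varphi_{c_0}\|^2$, so the convergence is strong
in $L^2$. This proves (c) with $z=X(\frac12)$. \qed

\begin{lmm}\label{moment}
For $1<p\le2$,
$$\E_{\mu_s}\Big(\frac Z{\E_{\mu_s}Z}\Big)^p
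\le C+C\,(s^{3/2}L)^{1-p}\,e^{p(p^2-1)m_0/2s}.$$
\end{lmm}

\pf We have $\|e^{\la u,g\ra/s}\|_{L^p(\mu_s)}=e^{p\|g\|^2/2s}$. Let
$r=s^{-3/2}$. By Minkowski's inequality and Proposition \ref{static}(a), the loops
with $D>r$ contribute at most $C\,\E Z$ to $\|Z\|_{L^p}$.

Divide $\T$ into arcs of length between $r$ and $2r$, the number of arcs being a
multiple of $3$. Let $Z^j$ be the contribution of the loops with $D\le r$ rooted
in the $j$th arc. In the same way,
$$\|Z^j\|_{L^p}\le C\,\frac rL\,e^{(p^2-1)m_0/2s}\,\E Z.$$
The $Z^j$ with $j$ in a given class modulo $3$ are independent. For independent
nonnegative variables, subadditivity and concavity of $x^{p-1}$ give
$\E(\sum Z^j)^p\le\sum\E(Z^j)^p+(\sum\E Z^j)^p$. The lemma follows. \qed

\section{A Lyapunov functional for the law of the solution}

For a translation invariant law $\nu$ with $H(\nu|\mu_s)<\infty$, we set
$$G_s(\nu)=sH(\nu|\mu_s)-s\,\E_\nu\log(Z_{b/s}/L).$$
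This functional is conserved by $\Psi$. It remains to see how it reacts to the
noise.

\begin{prpstn}\label{step}
If $s\le s_1$, $L\ge s^{-2}$ and $0<\delta\le s$, then
$$G_{s+\delta}(\nu*\mu_\delta)-G_s(\nu)
\le\delta\Big(\tfrac12\log s+C+Cs^{1/4}H(\nu|\rho_s)\Big).$$
\end{prpstn}

\pf We attach to $u$ a random label which records where the soliton is, and we
apply \eqref{lsi} conditionally on the label. We write $I$ for mutual information
and $\hh$ for differential entropy. By Lemma \ref{crude} and Jensen's inequality,
$K_\beta^u(x,x)$ and its inverse have all moments under white noise. With
\eqref{ent}, this makes the expectations and informations below finite.

\medskip\noindent{\it Step 1: the label.}
Let $\beta=b/s$, and draw $(u,\omega)$ from
$\hat\nu=\frac{d\nu}{d\rho_s}(u)\,\hat\rho$. Then $u$ has law $\nu$, and
$H(\hat\nu|\hat\rho)=H(\nu|\rho_s)$. Set $J=\omega_0$ and $J'=\omega_{1/2}$. Given
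$u$, the pair $(J,J')$ has density $K^u_{\beta/2}(x,x')^2/Z_\beta$, and $J$ has
density $\pi^u_\beta(x)=K^u_\beta(x,x)/Z_\beta$. By translation invariance, $J$ is
uniform and independent of $u(\cdot+J)$. The measure $\hat\nu$ is also invariant
under rotations of the parameter of the loop. So, given $(u,\ell)$, each of $J$
and $J'$ has density $\ell$.

Choose $R_0$ with $\log(1+R_0)=4C_0$. Choose $\phi\in C_c^\infty(\R)$ with
$|\phi'|\le1$, and $\phi'=1$ on $[-R_0-2,R_0+2]$. Set
$f_u(x)=\la u,\phi(\cdot-x)\ra$ and
$$y_k=f_u(J+k)+(1+|k|)\sqrt s\,\zeta_k,\qquad k\in\mathbb Z,\ |k|\le L,$$
where the $\zeta_k$ are independent standard normal variables. The label is
$(J,y)$. Note that $y$ is independent of $J$.

\medskip\noindent{\it Step 2: dissipation of entropy.}
Let $s'=s+\delta$ and $\beta'=b/s'$. Let $u'=u+\xi$, where $\xi$ has law
$\mu_\delta$ and is independent of everything else. We apply \eqref{lsi} to the
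conditional law of $u$ given $(J,y)$ and take expectations:
\begin{equation}\label{cond}
s'\big[H(\nu*\mu_\delta|\mu_{s'})+I(u';J,y)\big]
\le s\big[H(\nu|\mu_s)+I(u;J,y)\big].
\end{equation}
We split $I(u;J,y)=I(u;J)+I(u;y|J)$, and similarly for $u'$. Since $J$ is uniform,
$$I(u;J)=\E\log\big(L\pi^u_\beta(J)\big),\qquad
I(u';J)\ge\E\log\big(L\pi^{u'}_{\beta'}(J)\big).$$
The variable $y_k-f_{u'}(J+k)$ is normal with variance
$(1+|k|)^2s+\delta\|\phi\|^2$. Hence
$$I(u;y|J)-I(u';y|J)=\hh(y|u',J)-\hh(y|u,J)
\le\sum_k\frac{\delta\|\phi\|^2}{2(1+|k|)^2s}\le\frac{C\delta}s.$$
Write $G=G_s(\nu)$ and $G'=G_{s'}(\nu*\mu_\delta)$. Then \eqref{cond} becomes
$$G'-G\le s\,\E\log K_\beta^u(J,J)-s'\,\E\log K_{\beta'}^{u'}(J,J)
-\delta I(u;y|J)+C\delta.$$
We use convexity first in $u$, since $\xi$ is centered and independent of
$(u,J)$, and then in $\beta$:
$$\E\log K_{\beta'}^{u'}(J,J)\ge\E\log K_{\beta'}^u(J,J)
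\ge\E\big[\log K_\beta^u-(\beta-\beta')\partial_\beta\log K_\beta^u\big](J,J).$$
As $s'(\beta-\beta')=\delta\beta$, we obtain
\begin{equation}\label{dg}
\frac{G'-G}\delta\le
\E\big[\beta\partial_\beta\log K_\beta^u-\log K_\beta^u\big](J,J)-I(u;y|J)+C.
\end{equation}

\medskip\noindent{\it Step 3: reduction to an estimation problem.}
Let $\gamma=e^{-\beta\cL_u}/Z_\beta$. Its von Neumann entropy is
$S(\gamma)=-\tr\gamma\log\gamma=\log Z_\beta-\beta\partial_\beta\log Z_\beta$.
Integrating against $\pi^u_\beta$, we see that the expectation in \eqref{dg}
equals $\hh(J|u)-\E S(\gamma)$.

We now use Holevo's inequality \cite{Ho,YO}. It states that if $\gamma$ is the
average of the orthogonal projections on random unit vectors $\chi_{J'}\in L^2$,
and if $J$ has conditional density $\chi_{J'}^2$, then $I(J;J')\le S(\gamma)$.
By the semigroup property, this applies for fixed $u$ with
$\chi_x=K^u_{\beta/2}(\cdot,x)/K^u_\beta(x,x)^{1/2}$. So the expectation in
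\eqref{dg} is at most $\hh(J|u,J')$.

Next, $y$ is independent of $J$, and it is independent of $J'$ given $(u,J)$.
Thus $I(u;y|J)=I(u,J,J';y)\ge I(J;y|u,J')$. Altogether,
\begin{equation}\label{est}
(G'-G)/\delta\le\hh(J|u,J',y)+C.
\end{equation}

\medskip\noindent{\it Step 4: locating $J$ with precision $\sqrt s$.}
Let $z=z(\ell)$ be a minimizer in the definition of $R$. Let $\Omega_0$ be the
event that $R\le C_0$ and $|f'_{u-g}|\le b/12$ on $[z-2,z+2]$. On $\Omega_0$, the
density $\ell$ gives mass at least $3/4$ to $[z-R_0,z+R_0]$. Since $\int g=b/3$,
we get $|f'_g|\ge b/6$ on $[z-2,z+2]$. Therefore $|f_u'|\ge b/12$ there.

By Proposition \ref{static}(b) and a Gaussian tail bound,
$\hat\rho(\Omega_0^c)\le Ce^{-1/(C\sqrt s)}$. Set
$Q=(R+\log(1/s))\,1_{\Omega_0^c}$. Using $R\le\log(1+D)$ and the tail of $D$ from
Proposition \ref{static}(a), we find $\E_{\hat\rho}\exp(s^{-1/4}Q)\le2$. By
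\eqref{ent},
\begin{equation}\label{bad}
\E Q\le s^{1/4}\big(H(\nu|\rho_s)+1\big).
\end{equation}

For integers $n$ and $|k|\le L$, let $x_{n,k}$ be the first point of the arc
$J'+[n,n+1]$ at which $|f_u(x+k)-y_k|$ is minimal. The function
$$p(x)=\frac1C\bigg[\frac1{(1+d(x,J'))^2}
+\sum_{n,k}\frac1{(1+n^2)(1+k^2)}\,\frac{\sqrt s}{s+d(x,x_{n,k})^2}\bigg]$$
depends only on $(u,J',y)$, and $\int p\le1$ if $C$ is large. Hence
$\hh(J|u,J',y)\le-\E\log p(J)$.

Choose $n$ and $k$, as functions of $\omega$, such that
$$J\in J'+[n,n+1],\quad d(J+k,z)\le1,\quad
|n|\le d(J,J')+1,\quad|k|\le d(J,z)+1.$$
On $\Omega_0$, the derivative of $f_u(\cdot+k)$ is at least $b/12$ in modulus on
the whole arc $J'+[n,n+1]$. By minimality,
$|f_u(x_{n,k}+k)-f_u(J+k)|\le2(1+|k|)\sqrt s\,|\zeta_k|$. So
$d(J,x_{n,k})\le C(1+|k|)\sqrt s\,|\zeta_k|$, and on $\Omega_0$
$$-\log p(J)\le\tfrac12\log s+C+2\log(1+|n|)+4\log(1+|k|)+\log(1+\zeta_k^2).$$
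Outside $\Omega_0$ we use $-\log p(J)\le C+2\log(1+d(J,J'))$. Given $(u,\ell)$,
both $\log(1+d(J,z))$ and $\log(1+d(J',z))$ have mean $R$. It follows that
$$\hh(J|u,J',y)\le\tfrac12\log s+C+C\,\E Q.$$
With \eqref{est} and \eqref{bad}, this proves the proposition. \qed

\noindent{\bf Proof of Theorem \ref{t3}.}
Let $\bar\nu_t$ be the averaged law of the scheme. It evolves by convolutions
and by the maps $\Psi_\Delta$. Set
$$\tilde G(s)=G_s(\bar\nu_t)+\frac{m_0}2+\frac s2\log\frac1s.$$
For $s_0=L^{-1/2}\le s\le s_1$, Proposition \ref{static}(a) gives
\begin{equation}\label{coer}
|\tilde G(s)-sH(\bar\nu_t|\rho_s)|\le Cs.
\end{equation}
The functional $\cC$ is convex and conserved, so
$\E\,\cC(u^\Delta(t))\ge\cC(\varphi)$. Also $s\log Z_{b/s}\ge b\,\cC/4$. By
\eqref{apriori} and \eqref{test},
$$G_{s_0}\le m_0-\tfrac32m_0+s_0\log L+Ce^{-L/C},
\qquad\mbox{so}\qquad\tilde G(s_0)\le2s_0\log L.$$

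The maps $\Psi_\Delta$ leave $\tilde G$ unchanged. Split the convolutions into
steps $\delta\le s$. The increment of $\frac s2\log\frac1s$ over such a step is at
most $\frac\delta2\log\frac1s$, which cancels the first term in Proposition
\ref{step}. With \eqref{coer} we obtain
$$\tilde G(s+\delta)-\tilde G(s)\le C\delta\big(1+s^{-3/4}\max(\tilde G(s),0)\big).$$
Since $s^{-3/4}$ is integrable, the discrete Gronwall lemma gives
$\tilde G(s)\le C(s+s_0\log L)$. This is at most $Cs$ when $s\ge L^{-1/4}$, and
\eqref{coer} ends the proof. \qed

\section{Persistence and loss of the soliton}

In this section $s=\theta m_0/\log L$, so Theorem \ref{t3} applies. Under
$\mu_s$, the process $\la u,\varphi^z\ra$ is stationary and Gaussian. It has
variance $(2m_0+o(1))s$, smooth paths and exponentially decaying correlations.
The Borell inequality on unit arcs and a union bound give, for fixed $\sigma>0$,
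\begin{equation}\label{tail}
\mu_s\Big(\max_z\la u,\varphi^z\ra\ge2m_0\sigma\Big)\le L^{1-\sigma^2/\theta+o(1)}.
\end{equation}
Slepian's lemma, at points spaced by $\log L$, gives the matching lower bound on
the maximum. Thus
\begin{equation}\label{max}
\max_z\la u,\varphi^z\ra\to2m_0\sqrt\theta\quad\mbox{in $\mu_s$-probability.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{t1}.}
Write $\mathcal E=H(\bar\nu_t|\rho_s)\le C$ and $\tilde Z=Z_{b/s}/\E_{\mu_s}Z_{b/s}$.
For $1<p\le2$, \eqref{ent} gives
$$H(\bar\nu_t|\mu_s)=\mathcal E+\E_{\bar\nu_t}\log\tilde Z
\le\mathcal E+\frac{\mathcal E+\log\E_{\mu_s}\tilde Z^p}{p-1}.$$
By Lemma \ref{moment},
$$\E_{\mu_s}\tilde Z^p\le C+L^{(p-1)\left(\frac{p(p+1)}{2\theta}-1\right)+o(1)}.$$
If $\theta>1$, we choose $p$ with $p(p+1)<2\theta$, and the entropy is bounded.
The bound $C/\theta$ follows from the case $\theta=2$, because
$sH(\bar\nu_t|\mu_s)$ is nonincreasing for the scheme. This proves (ii). If
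$\theta<1$, letting $p\to1$ gives
$\limsup H(\bar\nu_t|\mu_s)/\log L\le\theta^{-1}-1$.

Let $\theta<1$. Under $\hat\rho$ we have $u=g+\xi$, with $\xi$ of law $\mu_s$
independent of $\omega$. By Proposition \ref{static}(c),
$\|g-\varphi^z\|\to0$ in probability for some $z=z(\omega)$. Hence, uniformly in
$x$,
$$\la u,\varphi^x\ra=\la\varphi^z,\varphi^x\ra+\la\xi,\varphi^x\ra+o(1).$$
The first term has a strict maximum $2m_0+o(1)$ at $x=z$ and decays away from
$z$. The second is $o(1)$ at bounded distance from $z$. By \eqref{max}, it is at
most $2m_0\sqrt\theta+o(1)$ everywhere. So the maximum tends to $2m_0$, and every
maximizer $x$ satisfies $d(x,z)\to0$. Since $\xi(\cdot+z)\to0$ in $H^{-1}_{loc}$,
we get $u(\cdot+x)\to\varphi_{c_0}$ in $H^{-1}(-A,A)$, in $\rho_s$-probability.

By \eqref{ent} and Theorem \ref{t3}, these convergences also hold under
$\bar\nu_t$. They are translation invariant, so they hold under $\nu_t$. For
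$\sqrt\theta<\sigma<1$, the event in \eqref{tail} therefore has
$\bar\nu_t$-probability tending to one and $\mu_s$-probability tending to zero.
This gives the total variation. With \eqref{ent} and $\sigma\to1$, it also gives
the lower bound on the entropy. This proves (i).

For (iii), let $\bar u(t)$ be the spatial mean of $u^\Delta(t)$. It is a Brownian
motion of variance $\epsilon^2t/L$. The Galilean symmetry of $\Psi$ gives
$$u^\Delta(t)=\bar u(t)+\tilde u(t,\cdot-Y),\qquad
Y=2\Delta\sum_{0<n\Delta\le t}\bar u(n\Delta).$$
Here $\tilde u$ is the scheme started from the mean zero part of $\varphi$ and
driven by translates of the mean zero part of the noise. Its conditional law given
the path $\bar u$ does not depend on $\bar u$. Given $\bar u(t)$, the variable $Y$
is normal, and its variance tends to $\epsilon^2t^3/(3L)$ as $\Delta\to0$. Under
the assumption of (iii), this is much larger than $L^2$. The density of $Y$
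modulo $L$ is then $(1+o(1))/L$, uniformly. Hence
$(1-o(1))\bar\nu_t\le\nu_t\le(1+o(1))\bar\nu_t$, and (iii) follows. \qed

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $\theta>1$. We use \eqref{test}, \eqref{max} and Proposition \ref{static}(a)
with $c=c_0\theta^{2/3}$ in place of $c_0$. The corresponding constants are
$b_c=18\sqrt c$ and $m_c=3c^{3/2}=s\log L$, so that the parameter $\theta$ becomes
$1$. Under $\mu_s$, \eqref{test} and \eqref{max} give
$b_c\,\cC/4\ge\frac32m_c-o(1)$ in probability. Markov's inequality gives
$$\tfrac{b_c}4\,\cC\le s\log Z_{b_c/s}\le s\log L+\tfrac12m_c+o(1)
=\tfrac32m_c+o(1).$$
So $\cC\to c$ in $\mu_s$-probability. By Theorem \ref{t1}(ii),
$\cC(u(\theta t_*))\to c_0\theta^{2/3}$ in probability for every $\theta>1$.

Since $\cC$ is convex, Proposition \ref{exist} shows that $\cC(u(t))$ is the sum
of a nondecreasing process and of a local martingale $M$ starting from $0$. As
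$\nabla\cC=\frac43\psi_u^2$, the bracket of $M$ is
$\frac{16}9\epsilon^2\int_0^t\|\psi_u^2\|^2dt'$. We have
$$\|\psi_u'\|^2=\lambda_1+\tfrac13\la u,\psi_u^2\ra,\qquad
\lambda_1\le-\frac1{3L}\int u.$$
So \eqref{form} gives $\|\psi_u'\|^2\le C\max V_u$, and then
$\|\psi_u^2\|^2\le C\max V_u$. By \eqref{ent}, \eqref{apriori} and \eqref{form},
$\E_{\nu_t}\max V_u\le C(1+s\log L)$. Thus
$\E\sup_{t\le\Theta t_*}M_t^2\le C_\Theta/\log L$ for each $\Theta$.

Up to a uniformly small error, $\theta\mapsto\cC(u(\theta t_*))$ is therefore
nondecreasing. By \eqref{test} it starts above $c_0-o(1)$, and it converges to
$c_0\theta^{2/3}$ at each $\theta>1$. This implies uniform convergence to the
continuous function $c_0\max(1,\theta^{2/3})$. The statement on $\tau_\alpha$
follows. \qed

\section{Persistence in arbitrarily large volume}

We now localize the heat trace. It is then no longer conserved, but its flux is
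small.

\medskip\noindent{\bf Proof of Theorem \ref{t4}.}
Here $s=\theta/\log(1/\epsilon)$. Set $\beta=b/s$, $N=\epsilon^{-5/2}$ and
$$w(x)=\sum_{n\in\mathbb Z}\frac1{\cosh((x+nL)/N)},\qquad
Z^w(u)=\int w(x)K_\beta^u(x,x)\,dx.$$
Then $\int w=\pi N$ and $|w'|+|w'''|\le Cw/N$. For any unit vector $\chi$ supported
in $[-N,N]$, Jensen's inequality gives
\begin{equation}\label{low}
Z^w(u)\ge\tfrac12\exp\big(-\beta\la\chi,\cL_u\chi\ra\big).
\end{equation}
Truncating the test function of \eqref{test}, we get
$s\log Z^w(\varphi)\ge\frac32m_0-o(1)$.

Let $\psi$ be an eigenfunction with eigenvalue $\lambda$, and let
$f=\sqrt w\,\psi$. Then
$$\|f'\|^2=\lambda\|f\|^2+\tfrac13\la u,f^2\ra+\|(\sqrt w)'\psi\|^2.$$
By \eqref{form}, $\int w\psi'^2\le C\int w(|\lambda|+V_u)\psi^2$. We sum
\eqref{flux} over an eigenbasis $(\psi_i)$ with weights $e^{-\beta\lambda_i}$. The
resulting identity extends by continuity to the flow $\Psi$ on $H^{-1}$. Jensen's
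inequality for the probability measure
$e^{-\beta\lambda_i}w\psi_i^2\,dx/Z^w$ on pairs $(i,x)$ then gives, along $\Psi$,
$$\Big|\frac d{dt}\log Z^w\Big|\le\frac CN\log\frac{Z^+}{Z^w},\qquad
Z^+=\int w\,e^{V_u}\big(K^u_{\beta-1}+K^u_{\beta+1}\big)(x,x)\,dx.$$

At any instant of a deterministic step of the scheme before time $t$, the law
$\nu$ of the state satisfies $\sigma H(\nu|\mu_\sigma)\le m_0$ for some
$\sigma\in(0,s]$. Let $p=1/(2C_1\sigma)\ge1$. In $L^{2p}(\mu_\sigma)$, the norm of
$e^{V_u(x)}$ is at most $C$ by \eqref{form}. The norm of $K^u_{\beta\pm1}(x,x)$ is
at most $e^{C\beta^3}$, by Minkowski's inequality and Lemma \ref{crude} with
$q=C\beta$. Hence, by \eqref{ent},
$$\E_\nu\log Z^+\le\frac{H(\nu|\mu_\sigma)}p+\log\|Z^+\|_{L^p(\mu_\sigma)}
\le C\beta^3+\log N.$$
Using \eqref{low} with a fixed smooth $\chi$, and \eqref{ent} again, we also get
$\E_\nu\log Z^w\ge-C\beta$.

So the deterministic steps change $\E\log Z^w$ by at most
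$Ct(\beta^3+\log N)/N=o(1)$ in total. By convexity, the noise steps do not
decrease it. Therefore $s\,\E\log Z^w(u^\Delta(t))\ge\frac32m_0-o(1)$. Let
$\rho^w=Z^w\mu_s/\E_{\mu_s}Z^w$. By \eqref{apriori} and Proposition
\ref{static}(a),
$$sH(\nu_t|\rho^w)\le m_0-\tfrac32m_0+\tfrac12m_0+s\log N+o(1)
=\tfrac52\theta+o(1),$$
uniformly in $L\ge\epsilon^{-3}$.

The measure $\rho^w$ is the law of $g+\xi$ when the root of the loop has density
$w/(\pi N)$ instead of being uniform. We combine Proposition \ref{static}(c),
Fernique's theorem for $\xi$ on $[z-A,z+A]$, and the exponential decay of $w$.
They show that the event in Theorem \ref{t4} has $\rho^w$-probability at most
$Ce^{-1/(Cs)}$, with $C=C(c_0,\alpha,A)$. The second inequality in \eqref{ent}
ends the proof. \qed

\end{document}
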